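# Identifying Hole-Free Shapes Using Self-Assembly: The Kolmogorov Bound and Its Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the shape identification problem, a tile set must surround an input shape with a border if it equals a target $X$, and leave it bare otherwise. Patitz and Summers solved this problem at temperature 4 with $O(K(X)/\log K(X))$ tile types for $x$-monotone targets of constant feature size, where $K$ denotes Kolmogorov complexity. They asked about arbitrary hole-free targets and about temperature 3. We first show that every hole-free shape of feature size at least 4 has identification complexity $\Theta(K(X)/\log K(X))$, with three RNAse enzymes at temperature 4 or with four at temperature 3. We then show that this bound fails for arbitrary hole-free shapes, for every fixed temperature and number of enzymes. Finally, when the inputs may be mixed together, two enzymes do not suffice for any constant feature size.

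## 1 Introduction

A tile assembly system is usually asked to build something. Patitz and Summers [9] proposed asking it to recognize something instead. In their *shape identification problem*, the system receives an unknown shape whose perimeter carries one uniform glue, and it must tag the shape with a border exactly when it equals a given target. They work in the RNAse enzyme model, suggested by Rothemund and Winfree [10] and formalized by Abel et al. [1], in which tiles made of RNA can be dissolved after use.

**Motivation:** An identification scheme is most useful if it accepts complicated targets and needs few tile types. Besides treating squares, Patitz and Summers identify two classes of targets $X$ with $O(K(X)/\log K(X))$ tile types. With one enzyme, $X$ must be $x$-monotone, have feature size 5 and admit a "perimeter-rectangle decomposition." With two enzymes, $X$ must be $x$-monotone and have feature size 6. All of their systems have temperature 4. They ask whether every hole-free shape can be identified efficiently, and whether temperature 3 is possible. We know of no later progress on either question. Related work builds arbitrary shapes with one enzyme at logarithmic scale [6], or replicates general shapes in stronger models that have repulsive glues [4] or signal-passing tiles [3].

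**Statement of Results:** In Section 3 we remove the monotonicity hypothesis. Every hole-free shape of feature size at least 4 is identified, without scaling, by $O(K(X)/\log K(X))$ tile types and three enzymes. This tile complexity is optimal for every target. A fourth enzyme lowers the temperature to 3, which is also optimal. Both constructions work on mixtures of input shapes, the stronger formulation suggested in [9].

In Section 4 we show that a feature size hypothesis is necessary. A rectangle with a slot of width 1 and depth $n$ needs $n^{\Omega(1)}$ tile types for any fixed number of enzymes, so the question about all hole-free shapes has a negative answer. We also show that the third enzyme is necessary for mixtures, whatever constant feature size is assumed.

We borrow several ideas. A frame that encloses the input, and a border that unravels unless it is complete, come from [9]. Geometric teeth appear in [5], and their manufacture inside an RNA scaffold in [6, 9]. Packing a program into few tile types is due to [2, 11]. Our splicing arguments are in the spirit of the window movie lemma [8], which concerns seeded growth without dissolution.

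## 2 Preliminaries and Notation

Section A.1 defines the two-handed model with $k$ enzymes, including its *supplies* and *runs*.

A *shape* is a finite connected subset of $\mathbb Z^2$, taken up to translation. It is *hole-free* if its complement is connected, and $\mathcal C$ is the class of hole-free shapes. Viewed as a union of unit squares, a shape $X\in\mathcal C$ is a simple polygon. Its *feature size* is the least $L_\infty$ distance between two non-adjacent sides. Its *border* $B(X)$ is the set of cells at $L_\infty$ distance exactly 1 from $X$. We write $K(X)$ for the length of a shortest program that lists the cells of $X$ on a fixed universal machine [7].

### 2.1 Formulation of the Shape Identification Problem

Fix the temperature $\tau$ and the number $k$ of enzymes. An input $Y\in\mathcal C$ is given as a *seed* $\sigma_Y$. This is an assembly of special DNA tiles with shape $Y$ whose internal bonds have strength $\tau$ and whose external glues all equal one glue $\lambda$ of strength 1.

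A tile set *identifies* $X$ if its supplies are finite and, for every $Y\in\mathcal C$, every run from $\sigma_Y$ is finite and ends as follows.

* If $Y=X$, the seed lies in one fixed assembly of shape $X\cup B(X)$ that is *fully connected*, meaning that all adjacent tiles are bonded.
* If $Y\neq X$, the seed is bare.

The finiteness conditions express the requirement of [9] that each stage reach a terminal state. The tile set identifies $X$ *in mixtures* if the same holds for every seed in every run from a finite multiset of seeds. The *identification complexity* of $X$ is the least size of a tile set that identifies $X$.

## 3 Non-Planar Identification of All Hole-Free Shapes with Feature Size 4

### 3.1 Identification with Three Enzymes

**Theorem 1.** *Every $X\in\mathcal C$ of feature size at least 4 can be identified, even in mixtures, at temperature 4 with three enzymes and $O(K(X)/\log K(X))$ tile types.*

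The idea is to build a frame whose cavity is $X\cup B(X)$. The frame may be a dense maze, with no room inside it for computation. We therefore slice a solid rectangle, on which the frame is drawn, into strips of constant height, and print the strips side by side on top of a Turing machine computation. The first enzyme releases the strips, which stack in order by means of teeth outside the rectangle. The second removes the teeth and opens the cavity. The input docks in the cavity, and DNA tiles test its perimeter. The third enzyme removes the frame, and the border unravels unless every test succeeded. The proof is in Sections A.2–A.4.

### 3.2 Identification at Temperature 3

**Theorem 2.** *Every $X\in\mathcal C$ of feature size at least 4 can be identified, even in mixtures, at temperature 3 with four enzymes and $O(K(X)/\log K(X))$ tile types.*

At temperature 3, a stretch of border between two concave corners does not unravel. We therefore test the perimeter with RNA tiles and lay the DNA border only after the test succeeds. The proof is in Section A.5.

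Temperature 2 is impossible, as noted in [9]. For a target with a concave corner, full connectivity requires a DNA tile with two $\lambda$ glues. If $\tau\le2$, this tile attaches permanently to other shapes with such a corner.

### 3.3 $\Omega(K(X)/\log K(X))$ Tile Types Are Necessary

The argument used for squares in [9, 10] applies to every target.

**Theorem 3.** *For fixed $\tau$ and $k$, every $X\in\mathcal C$ has identification complexity $\Omega(K(X)/\log K(X))$.*

*Proof.* Strengths may be capped at $\tau$, so a set of $t$ tile types has a description of $O(t\log t)$ bits. If it identifies $X$, a fixed program can compute its supplies, simulate one run on each $Y\in\mathcal C$ in turn, and print the first $Y$ that does not end bare. Hence $K(X)=O(t\log t)$. ∎

## 4 Hole-Free Shapes That Cannot Be Identified Efficiently

### 4.1 A Feature Size Hypothesis Is Necessary

Let $U_n$ be the rectangle $[0,n]\times[-1,1]$ with the *slot* $[0,n-1]\times\{0\}$ removed. It is hole-free, and $K(U_n)=O(\log n)$.

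**Theorem 4.** *For fixed $\tau$ and $k$, the identification complexity of $U_n$ is $\Omega(n^{1/(2k+2)})$.*

Only short rods can enter the deep part of the slot. With too few tile types, two slot cells have the same history, and deleting the stretch between them gives an accepting run on a wrong shape. The proof is in Section A.6.

### 4.2 Three Enzymes Are Necessary in Mixtures

**Theorem 5.** *Fix $\tau$ and $w$. There is a computable sequence $M_1,M_2,\dots$ of hole-free shapes of feature size at least $w$ such that no set of at most $t$ tile types identifies $M_t$ in mixtures with at most two enzymes. In particular, $K(M_t)=O(\log t)$.*

The shape $M_t$ contains $2^{m^2}$ different rooms, each behind a narrow door. Only a bounded number of the pieces released by the first enzyme pass through a door. What matters about the manufacture of these pieces can be recorded in $O(m\log m)$ bits, so one room can be replaced by another without being noticed. The proof is in Sections A.7 and A.8.

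## 5 Open Questions

Three gaps remain. Theorems 1 and 4 leave feature sizes 2 and 3 undecided. Theorem 5 uses mixtures, and we do not know whether two enzymes suffice when there is only one input shape. Finally, can temperature 3 and three enzymes be achieved together?

## A Appendix

### A.1 The Two-Handed Model with RNAse Enzymes

A tile type has a glue on each side and a *material*, which is DNA or one of $\mathrm{RNA}_1,\dots,\mathrm{RNA}_k$. A glue has a label and a nonnegative integer strength, and is *null* if its strength is 0. Tiles do not rotate. Abutting equal non-null glues form a *bond*.

A finite placement of tiles is *stable*, and is called an *assembly*, if every cut of its bond graph has strength at least $\tau$. Two assemblies can *attach* if they can be placed without overlap so that the bonds between them total at least $\tau$. Two stable subsets of a placement that share a tile have a stable union. The maximal stable subsets therefore partition the placement, and we call them its *pieces*.

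There are stages $0,\dots,k$. Just before stage $i\geq1$, enzyme $i$ deletes all $\mathrm{RNA}_i$ tiles and breaks each assembly into its pieces. No tiles are added after the start.

Tiles are unlimited, while seeds are finite in number. The *supply* $\mathcal S_0$ is the closure of the single tiles under attachment. A member of a supply is *terminal* if it attaches to no member. The supply $\mathcal S_i$ is the closure of the surviving single tiles together with the pieces left by enzyme $i$ from the terminal members of $\mathcal S_{i-1}$.

A *run* maintains a finite multiset of assemblies, initially the seeds. A step attaches a supply assembly to a member, or attaches two members that do not both contain seeds. A stage ends when no step is possible. The next enzyme then replaces the members by their pieces, and pieces that already belong to the new supply are returned to it.

### A.2 The Geometry of the Border

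In Sections A.2–A.5, $X\in\mathcal C$ has feature size at least 4 and $\tau\in\{3,4\}$. Place $X$ in a rectangle $R=[0,W)\times[0,4q)$, computed from $X$, with a margin of at least three cells. Put $B=B(X)$ and $F=R\setminus(X\cup B)$.

**Lemma 1.**

1. *$B$ induces a cycle. Each of its cells is a* side cell *(one neighbor in $X$ and one in $F$), a* convex cell *(two neighbors in $F$) or a* concave cell *(two neighbors in $X$). At least two side cells separate consecutive corner cells.*
2. *If a cell of $F$ has more than one neighbor in $B$, these neighbors are the predecessor and successor of a concave cell.*
3. *$F$ is connected, and each of its grid edges lies in a $2\times2$ square contained in $F$.*

*Proof.* Any two sides of $X$ that meet the interior of a $5\times5$ block of cells are within distance 3, so they are adjacent. Within the block, $X$ is therefore empty, full, a half-plane, a quadrant or the complement of a quadrant. The block determines which of its nine central cells lie in $B$, and the local assertions follow by inspecting these cases. Near the boundary of $R$, use the fact that its two outer layers lie in $F$. The cycle $B$ follows the boundary polygon, whose sides have length at least 4.

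Every component of $F$ touches $B$. The cells of $F$ at $L_\infty$ distance 1 from a given cell of $B$ form a nonempty connected set, and these sets intersect for consecutive cells of $B$. Hence $F$ is connected. ∎

Let $z$ be the rightmost cell in the top row of $X$. Number the cells $b_i$ of $B$ counterclockwise, modulo $|B|$, with $b_0=z+(1,1)$. Then $b_0$ is convex, and $b_{-3},b_{-2},b_{-1},b_1,\dots,b_4$ are side cells.

**Lemma 2.**

1. *If $X+v$ contains $z$ and avoids $F\cup\{b_{-1},b_0,b_1,b_2\}$, then $v=0$.*
2. *If $Y\in\mathcal C$ avoids $B$ and contains every cell of $X$ adjacent to $B$, then $Y=X$.*

*Proof.* (1) Connectivity gives $X+v\subseteq X\cup B$, so $\|v\|_\infty\le1$. Since $z-v\in X$, we have $v_y\ge0$ and $v\ne(-1,0)$. The four remaining nonzero vectors send $z$ to $b_{-1},b_0,b_1,b_2$.

(2) Connectivity gives $Y\subseteq X$, and a cell of $X\setminus Y$ would lie in a hole of $Y$. ∎

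### A.3 Assembly of the Frame

Suppose that some edges between $F$ and $B$ are designated as *guides*. Each guide has strength 1 (*weak*) or $\tau-1$ (*strong*), and an *annotation* from a fixed finite set. Assume that these data are computable from $X$ and that no cell has two weak guides.

**Lemma 3.** *For $k\in\{3,4\}$, there is a set of $O(K(X)/\log K(X))$ RNA tile types, not using $\lambda$, with the following properties.*

1. *$\mathcal S_0$ and $\mathcal S_1$ are finite. $\mathcal S_2$ is generated by single tiles and one $\mathrm{RNA}_k$ assembly of shape $F$, the* frame. *All glues that survive enzyme 1 have strength below $\tau$.*
2. *At each guide the frame exposes a glue of the prescribed strength. Its label comes from a fixed finite set and determines the annotation and the side on which the frame lies.*
3. *No exposed glue of the frame can bond to a tile of this set that survives enzyme 2.*

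*Property 1 persists if we add* border tiles *whose glues have strength below $\tau$, provided each can bond to this set only through one guide glue, or through guide glues on its north and east sides.*

*Proof.* **The Strips:** Widen $R$ by adding columns. From left to right there are now two *guard* columns, $q+1$ pairs of *address* columns, the $W$ columns of $R$, and two more guard columns. For $0\le j\le q$, let $h_j(x)$ be 2 on the guard columns, 1 on address pair $j$, and 0 elsewhere. For $0\le j<q$, strip $j$ consists of the cells $(x,y)$ with
$$4j+h_j(x)\le y<4j+4+h_{j+1}(x).$$
Cells of $F$ have material $\mathrm{RNA}_k$, and the other cells have material $\mathrm{RNA}_2$. Adjacent cells of a strip are bonded with strength $\tau-1$, except at weak guides.

On the interface between consecutive strips, consider the maximal intervals of columns in which both abutting cells lie in $F$. They have length at least 2 by Lemma 1. They are separated by at least 3 columns, because $X\cup B$ is a union of $3\times3$ squares. The edges crossing the interface at the two ends of each interval are *rungs*. All rungs carry one common glue of strength $\tau-1$, and they will be the only bonds between strips. Every interface has at least two rungs, and at most two in any five consecutive columns.

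Each strip is stable. It is connected and each edge lies in a $2\times2$ square, so every cut has at least two bonds. This suffices if one of them is strong. If all are weak, no two share a cell. In every square containing a cut edge, the opposite edge is then cut too. The cut thus crosses the whole $W\times4$ part of the strip and has at least four bonds.

**The Band:** Lay the strips side by side in a rectangle of height 8, the *band*, with their rows of $R$ at heights $1,\dots,4$. Leave a spare column on both sides of every strip, and fill all spare cells with $\mathrm{RNA}_1$. A guide lying on an interface is kept only on its cell of $F$. All edges of the band have strength $\tau-1$, except weak guides. No cell has two weak edges.

Cut the band into *blocks* immediately before every column that has no rung. A strip has at most two interfaces, so blocks have width at most 5. The *description* of a block lists, for each cell, its material, the materials of its neighbors, and the strengths, rung marks and annotations of its four edges. The *name* of a cell is the description of its block together with its position in the block. There are $O(1)$ names.

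Label the north and east glues of each cell by its name and that direction, except that rungs get their common label. South and west glues match the neighboring cells. The top and right sides of the band are null. Along the bottom, the first column of each block gets a glue labeled by the block's description, and the other columns get a fixed glue. Call this sequence of glues $u$. Along the left side, the glues are labeled by their row. The bottom and left glues have strength $\tau-1$.

The south and west glues of a band tile determine its type. In the first column of a block, which has no rungs, the south glue gives the cell's name. In the other columns the west glue does. The west glue also tells which case applies.

**Unpacking:** Write $K=K(X)$. Split a shortest program for $X$ into $O(K/\log K)$ words of length at most $\lceil\frac14\log_2K\rceil$, and regard each word as one tape symbol. A one-tape machine with $O(1)$ states and $O(K^{1/4})$ symbols expands these words into bits, runs the program and computes $u$. It halts on its leftmost tape cell, numbered 0, with $u$ in cells $1,\dots,|u|$ and blanks beyond. Encode the head and state in the tape symbols $c_i$, so that the next value of $c_i$ depends only on $c_{i-1},c_i,c_{i+1}$.

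Row $r$ of the simulation represents time $r$, with tape cell $i$ at position $(i+r,r)$. Row 0 is hard-coded with strength-$\tau$ bonds and represents at least five tape cells. Its cell 0 has no tile, and its cell 1 is the *root*. If row $r$ represents cells $0,\dots,L-1$, then row $r+1$ is formed as follows.

* Cell 0 sits on cell 1 of row $r$, by a strength-$\tau$ glue carrying $c_0,c_1$.
* Cell $i$, for $1\le i\le L-2$, reads $c_{i-1},c_i$ from the west and $c_{i+1}$ from the south. Both glues have strength $\tau-1$.
* Cells $L-1$ and $L$ follow by strength-$\tau$ west glues, treating the missing symbols as blank.

Flags in the glues mark the two ends of a row. In the halting row, cell 0 sends a further flag east, and the row presents $u$ to the north instead of starting another row. Its cell 0 carries a column of eight tiles, joined by strength-$\tau$ bonds, that presents the left glues of the band. Unused sides are null. All these tiles are $\mathrm{RNA}_1$, and there are $O(K/\log K+K^{3/4})$ types.

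**Stage 0:** Let $\alpha$ be the simulation together with the band. Our tile set consists of the types that occur in $\alpha$. Call the non-null south and west glues of a tile its *inputs*. By construction:

* the root has no inputs, and every other tile has either one input of strength $\tau$ or two weaker inputs totaling at least $\tau$;
* the inputs determine the tile type;
* every non-null glue in $\alpha$ is bonded;
* after the root is deleted, the strength-$\tau$ bonds form disjoint straight segments.

A *bar* is a connected part of such a segment, or a single non-root tile. An *initial part* is a subassembly of $\alpha$ that contains the root and has all its inputs bonded. We claim that every member of $\mathcal S_0$ is a bar or an initial part.

Every bond uses an input, and only the first tile of a bar exposes inputs. Hence two initial parts cannot bond. A bar attaches to an initial part only by matching all inputs of its first tile. It then agrees with $\alpha$, and the result is an initial part.

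Two bars cannot share two bonds. A straight bar cannot contain both the south and the west neighbor of a cell. Nor can each bar supply an input to the other, since each first tile would have a larger coordinate sum than the other. Two bars therefore attach by one strength-$\tau$ bond, and they form a bar because inputs determine types. This proves the claim.

Every bar attaches to a suitable initial part, and every proper initial part can be extended. So $\alpha$ is the only terminal assembly. Border tiles take no part in this stage: they touch a bar along at most one edge, and initial parts expose only north and east glues.

**Stage 1:** Enzyme 1 leaves the strips. Call a union of consecutive strips, in their intended positions, a *stack*. Names record the materials on both sides of an edge. Hence the only exposed glues of a stack that can still bond are rungs, and guides (to border tiles). These face north or south. Each column of a stack is an interval, so a single tile can form at most one bond with a stack and cannot attach.

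Suppose two stacks attach. They share a rung, so the bottom strip $j'$ of one lies on the top strip $j$ of the other, shifted right by some $d$ with $|d|<W$. Since they do not overlap, $h_{j+1}(x)\le h_{j'}(x-d)$ wherever both sides are defined. If $d>0$, the inner right guard column of the lower strip violates this inequality. If $d<0$, the inner left guard column does. So $d=0$, and the address columns force $j'=j+1$.

Conversely, consecutive stacks attach by at least two rungs. Thus $\mathcal S_1$ consists of single tiles and stacks, and only the full stack is a terminal stack.

**Enzyme 2:** What remains of the full stack has shape $F$. The grid graph of $F$ is 2-edge-connected by Lemma 1. The only grid edges without bonds cross an interface strictly inside one of our intervals. The endpoints of such an edge lie on a cycle of bonds, formed by the two rows of the interval and its two rungs. Every cut therefore has at least two bonds of strength $\tau-1$, and the frame is stable. Each exposed label calls for a partner of material $\mathrm{RNA}_1$ or $\mathrm{RNA}_2$, which gives property 3. Property 2 holds by the definition of names. ∎

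In both constructions below, a border tile has at most two $\lambda$ glues. Hence nothing attaches to a seed before stage 2. By property 3, the only activity on a frame takes place inside its cavity, which a second frame cannot enter.

### A.4 Proof of Theorem 1

**The Border Tiles:** Let $\tau=4$ and $k=3$. On the cycle $B$, give strength 1 to the edge $b_{-2}b_{-1}$ and to both edges at every concave cell. Give strength 2 to the others. These *ring glues* are labeled by their strength and counterclockwise direction, except that $b_{-2}b_{-1}$ has a private label.

Deleting the strength-1 edges splits $B$ into concave cells and *arcs*. By Lemma 1, each arc has at least two cells and begins and ends with a side cell. The *dock* consists of $b_{-1},\dots,b_3$, and is the beginning of an arc.

The cell $b_0$ has two strong guides, and every other convex cell has one. Each side cell has one guide, which is strong if the cell is in the dock or is first in its arc, and weak otherwise. The successor of a concave cell has a strong guide, so by Lemma 1(2) no cell has two weak guides.

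The *intended tile* of a cell of $B$ is a DNA tile with its two ring glues, its guide glues, and $\lambda$ on every side facing $X$. Any other side is null. The annotation of a guide lists the ring and $\lambda$ glues of this tile, and names the cell if it is in the dock. We add these $O(1)$ types to the set of Lemma 3. A tile that bonds to a guide is then the intended one. We will also use the following fact.

> $(*)$ One ring glue and all the $\lambda$ glues of a border tile have total strength at most 3.

**Docking:** On an empty frame only the tile of $b_0$ can attach. The other dock tiles follow, each with strength $2+3$. Growth then stops, since $b_4$ is offered $2+1$ and $b_{-2}$ is offered $1+1$.

The complete dock exposes exactly four $\lambda$ glues. A seed can therefore attach only to a complete dock, and must match all four. The seed $\sigma_X$ does attach, and by Lemma 2(1) only in the intended position.

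**Assembly of the Border:** Suppose $\sigma_Y$ has docked. We show by induction that only intended tiles are placed, and that the filled cells of each arc form an initial segment.

By $(*)$, a tile that attaches without a guide needs two ring bonds. So no tile attaches in $X\setminus Y$, and a concave cell is filled only after both of its ring neighbors.

Now consider an empty cell that is not first in its arc and whose predecessor is empty. If it is convex, it is offered only its guide, of strength 3. If it is a side cell, it is offered at most a weak guide, one $\lambda$ and a ring glue of strength 1. In both cases no tile attaches, so initial segments are preserved.

It follows that an empty cell with both ring neighbors filled is concave or is $b_{-2}$. In those cases the two ring glues determine the tile type. This completes the induction.

A side cell outside the dock that is not an end of its arc is filled before its successor, with strength $2+1+1$. Its $\lambda$ glue is therefore bonded to the seed.

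If $Y=X$, all of $B$ is filled. Outside the dock, the first cell of an arc is offered $3+1$, later side cells $2+1+1$, convex cells $2+3$, and concave cells $1+1+2$.

**After Enzyme 3:** Suppose some piece with more than one tile contains a border tile. By $(*)$ it contains both ring neighbors of that tile, and hence the whole ring. A concave tile has ring bonds $1+1$ and an end of an arc has $1+2$, so all their $\lambda$ glues must be bonded. The other $\lambda$ glues were bonded during docking or growth. Lemma 2(2) gives $Y=X$. Thus for $Y\ne X$ only the bare seed and single tiles remain.

For $Y=X$, the seed and ring together are stable. It suffices to consider cuts that do not split the seed. Cutting off the whole ring breaks at least four $\lambda$ bonds. A proper interval of the ring is held by two ring bonds and its $\lambda$ bonds, and there are three cases.

* With at least two $\lambda$ bonds, the total is at least 4.
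* With exactly one, the interval is a side cell, possibly together with a convex cell, and the total is at least $1+2+1$.
* With none, it is a convex cell, and the total is $2+2$.

The assembly is fully connected and does not depend on the run. Nothing attaches in stage 3. A seed's assembly releases only single tiles, so different seeds do not affect one another, and the proof applies to mixtures. ∎

### A.5 Proof of Theorem 2

**The Border Tiles:** Let $\tau=3$ and $k=4$. Every border tile again has $\lambda$ on each side facing $X$. The cells $b_{-3},\dots,b_2$ get six private DNA types, with private ring glues of the following strengths.

| Edge | $b_{-4}b_{-3}$ | $b_{-3}b_{-2}$ | $b_{-2}b_{-1}$ | $b_{-1}b_0$ | $b_0b_1$ | $b_1b_2$ | $b_2b_3$ |
|---|---|---|---|---|---|---|---|
| Strength | 2 | 2 | 1 | 2 | 1 | 1 | 1 |

The dock is now $b_{-1},\dots,b_2$. All its edges to $F$ are strong guides with private annotations. The cells $b_{-3},b_{-2}$ form the *latch* and have no guides.

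The rest of $B$ is a path from $b_3$ to $b_{-4}$. On this path, give one weak guide to every convex cell, and to every side cell that is not the successor of a concave cell. By Lemma 1(2), no cell has two weak guides.

The path is tiled twice. *Lap 1* uses $\mathrm{RNA}_3$ and goes from $b_3$ to $b_{-4}$. *Lap 2* uses DNA and goes from $b_{-4}$ back to $b_3$. Both laps use all guides of the path, except that lap 2 omits the guide of $b_3$. The end tiles of both laps carry the private glues of $b_2b_3$ and $b_{-4}b_{-3}$.

Within a lap, a tile with $\ell$ glues $\lambda$ and $g$ guides is entered by a ring glue of strength $3-\ell-g\in\{1,2\}$. The private glue entering $b_3$ in lap 1 also obeys this rule. The label of a glue inside a lap names the lap. It also gives the directions of the ring, $\lambda$ and guide sides of all tiles from the one entered up to the next guided tile, or to the end of the lap.

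At most two consecutive tiles of a lap are unguided, so there are $O(1)$ labels. An unguided tile is determined by its entering glue. A guided tile is determined by its lap and its guide, whose annotation lists the other glues of both tiles for that cell.

**Stage 2:** The dock assembles from $b_0$ and then stops. It exposes exactly three $\lambda$ glues, so a seed must match all three. By Lemma 2(1), $\sigma_X$ docks in the intended position.

Outside the dock, the guide and $\lambda$ glues of a tile total at most 2, so every attachment needs a ring bond. Neither the lap-2 tile of $b_3$ nor the tile of $b_{-2}$ can attach from the dock alone, since each is offered at most $1+1$. Growth therefore follows lap 1 in order. Each tile needs its entering glue, its guide if it has one, and all its $\lambda$ glues. So it is the intended tile, and all its neighbors in $X$ belong to the seed.

If lap 1 finishes, $b_{-3}$ attaches provided its $\lambda$ is matched. Then $b_{-2}$ attaches provided its cell is free. When $Y=X$, all of these attachments occur.

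**Stage 3:** Enzyme 3 removes lap 1. The frame, dock and seed stay together. Neither latch tile is stable without the other, and the pair is held by at most two $\lambda$ bonds and one ring bond of strength 1. The latch therefore stays exactly when all of $B$ was filled and every $\lambda$ was bonded. By Lemma 2(2), this happens exactly when $Y=X$.

Without the latch nothing attaches. With it, the exposed private glue of $b_{-3}$ starts lap 2, which fills the path with its intended tiles.

**Stage 4:** Enzyme 4 removes the frame. If $Y\ne X$, the tiles $b_2,b_1,b_0,b_{-1}$ fall off in this order, each being held by strength at most 2.

If $Y=X$, the fully connected ring is stable. A proper interval with a $\lambda$ bond is held by at least $1+1+1$. An interval without one is a convex cell, held by at least $2+1$. Nothing further attaches. All seed-free pieces released in a run belong to the supply, so the proof applies to mixtures. ∎

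### A.6 Proof of Theorem 4

Suppose $t$ tile types identify $U_n$, and fix a run on $U_n$. We call the slot cell $(x,0)$ simply $x$.

A *rod* is a horizontal row of tiles whose consecutive bonds all have strength at least $\tau$. A rod belongs to the supply of every stage in which its tiles exist. It has at most $t$ tiles, since a repeated type would put arbitrarily long rods in $\mathcal S_0$.

If a seed-free assembly is placed disjointly from $U_n$, its bonds inside the slot are bridges. It is therefore a rod inside the slot, or it occupies no slot cell $x\ge t$.

**Histories:** For $t<x<n-t$, the *history* of $x$ records the following for each stage.

1. The tile at $x$ at the end of the stage, if any, and whether it arrived in this stage. If it did, we also record the strength, capped at $\tau$, of those bonds made in that step that involve only the seed and cells $\ge x$.
2. If $x$ ends the stage empty, the offset and type of the first tile, if any, among cells $x+1,\dots,x+t$.
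3. If the tile at $x$ survives the next enzyme, a number $\kappa^+\in\{0,\dots,\tau\}$, defined next.

Contract the seed to a vertex $s$. Consider the subgraphs on $s$, $x$ and some surviving tiles to the right of $x$ in which every cut not separating $s$ from $x$ has strength at least $\tau$. Let $\kappa^+$ be the largest minimum $s$–$x$ cut of such a subgraph, capped at $\tau$.

Define $\kappa^-$ in the same way from the other surviving tiles, omitting the bonds between $s$ and $x$. The two sides share only $s$ and $x$. Hence $x$ stays in the seed's piece exactly when $\kappa^-+\kappa^+\ge\tau$. Once this is known, the seed's piece is determined separately on each side, by contracting $x$ into $s$ or deleting $x$.

There are $O(t^{2k+2})$ histories. Unless $n=O(t^{2k+2})$, two cells $x<x'$ have the same history. Let $Y$ be the same rectangle with its slot shortened by $x'-x$.

**The Spliced Run:** We construct a run on $Y$ that, at the end of every stage, agrees with the given run outside the slot and on cells $\le x$. Beyond $x$ it agrees with the shifted contents of the given run beyond $x'$.

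Assume this agreement holds at the start of a stage. Steps on the two sides interact only through $x$. If no tile arrives there, replay the two sides independently.

Otherwise, first replay each side up to that arrival. Next attach the rod made of the part of the rod arriving at $x$ that lies on cells $\le x$, followed by the part of the rod arriving at $x'$ that lies beyond $x'$. This rod is in the supply, and by item 1 it binds with strength at least $\tau$. Then replay the remaining steps.

No further step is possible. A step that does not fill $x$ would also have been possible on the corresponding side in the given run. By item 2, a rod covering $x$ could also have attached at $x$ in the given run.

By item 3, the next enzyme leaves the seed with the spliced piece. The other pieces are unchanged or are rods, which return to the supply. The agreement thus holds at the start of the next stage.

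At the end, $\sigma_Y$ carries the border tiles outside the slot, although $Y\ne U_n$. This is a contradiction, so $n=O(t^{2k+2})$. ∎

### A.7 Splicing Bond Graphs

A weighted graph is *buildable* if its vertices can be merged into one cluster by repeatedly joining two clusters connected by weight at least $\tau$.

A vertex set $P$ is *isolable* if there is a chain $V_0\supset\dots\supset V_s=P$, starting from all vertices, in which the weight between $V_{i+1}$ and $V_i\setminus V_{i+1}$ is always below $\tau$. A set is a piece exactly when it is stable and isolable. Indeed, a cut of weight below $\tau$ never splits a stable set, and every proper superset of a piece has such a cut.

Consider multigraphs $G=O\cup I$ whose two parts share no edges and share exactly $p\ge1$ numbered vertices, the *ports*. The *splice* of $G$ and $G'=O'\cup I'$ is $O\cup I'$.

**Lemma 4.** *Fix $\tau$. Buildability and isolability have certificates of $O(p\log(p+1))$ bits, and stability has certificates of $O(2^p)$ bits, with the following property. If $G$ and $G'$ have a common certificate, then their splice has the certified property. For isolability of $P$ and $P'$, the set isolated in the splice is $(P\cap O)\cup(P'\cap I')$.*

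*Proof.* For buildability, list in order the merges in which both clusters contain ports. For each, give the least port of each cluster and the $I$-weight between the clusters, capped at $\tau$. Any other merge involves a connected cluster without ports, so it uses edges of only one part. Between listed merges, replay the merges of $G$ in $O$ and those of $G'$ in $I'$. Each listed merge then has weight at least $\tau$.

For isolability, list in order the steps that discard ports, giving those ports and the $I$-weight of the cut. A step that discards no port can be performed separately in the two parts. Replay the two parts, synchronized at the listed steps.

For stability, give for each nontrivial bipartition of the ports the least $I$-weight of a cut inducing it, capped at $\tau$. This handles the cuts of the splice that split the ports. Any other cut separates a nonempty set without ports in $O$ or in $I'$. That already costs at least $\tau$ in $G$ or in $G'$. ∎

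### A.8 Proof of Theorem 5

We may assume that $w\ge2$ and that there are exactly two enzymes, since idle enzymes can be added at the beginning. The constants below depend computably on $t$, $\tau$ and $w$.

**The Shape:** For a binary $m\times m$ matrix $a$, the *room* of $a$ is $[0,2m+4]\times[0,3m]$ with the following cells removed:

* the *door* $(1,0)$;
* the *corridors* $[1,2m+3]\times\{3i-2\}$, for $1\le i\le m$;
* the links $\{c_i\}\times\{3i-1,3i\}$, for $1\le i<m$, where $c_i=2m+3$ for odd $i$ and $c_i=1$ for even $i$;
* the notches $(2j+1,3i-1)$ for which $a_{ij}=1$.

Rows $3i-3,\dots,3i-1$ form *floor* $i$. Put $Q_r=[2,2m+2]\times[0,3r-1]$.

Place all $2^{m^2}$ rooms side by side and magnify everything by $w$. The result $X$ is hole-free and has feature size at least $w$. The same is true if one room is replaced by a copy of another. We will take $M_t=X$ for a sufficiently large $m$ computed from $t$. Suppose that at most $t$ tile types identify $X$ in mixtures.

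**Acceptance Occurs in Stage 1:** Choose $\tau+1$ cells at convex corners of $X$. Fix a run on the mixture of $X$ and the $\tau+1$ shapes obtained by deleting one of these cells. The latter seeds are bare throughout stage 2.

An assembly that attaches to the bare seed $\sigma_X$ needs only $\tau$ of its cells, so it could attach to one of these other seeds instead. Hence $\sigma_X$ is not bare at the start of stage 2. So the assembly $\alpha$ containing $\sigma_X$ at the end of stage 1 has a stable DNA subassembly $\delta\supsetneq\sigma_X$.

The assembly $\alpha$ is built from *atoms*, which are single tiles and pieces left by enzyme 1. Its graph on the atoms is buildable. Each atom $P$ with more than one tile has a *birthplace* $A$. This is the stage-0 assembly from which it was released, and no member of $\mathcal S_0$ attaches to it. Position $A$ so that $P$ has the same location in $A$ as in $\alpha$.

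**Active Atoms:** Fix a room, with bounding rectangle $\Omega$. An atom is *active* if it contains the seed or has a tile in the door. There are at most $w^2+1$ active atoms. Every other atom lies wholly inside or wholly outside $\Omega$.

For the atom containing the seed, put $r=m$. For another active atom $P$, let $r+1$ be the highest corridor it reaches, with $r=0$ if it reaches none. In either case, $P$ contains a left-to-right crossing of $Q=Q_r$ in each of the floors $1,\dots,r$, and it has $O(m)$ tiles in $\Omega\setminus Q$.

Suppose $r\ge1$. The *rim* of $Q$ is its outermost layer of cells. A *gap* is a component of the set of cells of $Q$ left empty by $A$. The crossings prevent a gap from traversing a floor vertically. A gap touching the top or bottom of $Q$ therefore lies, together with its neighbors in $Q$, in the highest or lowest floor. Call the other gaps *narrow*. Each meets at most two floors, and so has at most $12w$ rim cells.

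Consider a placement of tiles on part of a narrow gap, including at least one rim cell. Regard it as the part $I$ of an arbitrary buildable graph, with its rim tiles as ports. It yields a triple consisting of:

* its tiles on the gap's rim cells;
* a certificate of buildability;
* the strength of its bonds to $A\cap Q$, capped at $\tau$.

The *profile* of the gap is the set of all triples that arise in this way. There are $O(1)$ possible profiles.

**The Record of a Room:** In each certificate below, $I$ consists of the bonds inside the stated region. For buildability and stability, a seed is contracted to one vertex and counted as a port. The *record* of the room contains:

1. a certificate for building $\alpha$ from its atoms, for the region $\Omega$, with the active atoms as ports;
2. the door tiles of $\delta$, a certificate for its stability for $\Omega$ with those ports, and a bit telling whether $\delta$ has a non-seed tile in $\Omega$;
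3. for each active atom $P$, the number $r$, the tiles of $P$ in $\Omega\setminus Q$, and a certificate for its stability for $\Omega$, with its door tiles as ports.

For each active atom with $r\ge1$, the record also contains:

4. the tiles of $A$ on the rim and in the highest and lowest floors of $Q$;
5. whether $A$ has a seed, and which rim cells are joined within $Q$ by paths in that seed or by paths in its complement;
6. certificates for $Q$, with rim tiles as ports, for building $A$ and for isolating $P$ after enzyme 1;
7. the rim cells and profile of each narrow gap that meets the rim.

A record has $O(m\log m)$ bits. Choose $m$ so large that there are fewer than $2^{m^2}$ records, and more than $\tau$ rooms. Two different rooms then have the same record.

Translate the second room onto the first, and mark its objects with primes. Let $\alpha^*$ agree with $\alpha$ outside $\Omega$ and with $\alpha'$ inside. Its seed has a shape $Y\in\mathcal C$ different from $X$.

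**The Spliced Atoms Can Be Produced:** For an active atom $P$, let $P^*$ agree with $P$ outside $\Omega$ and with $P'$ inside. By item 3 and Lemma 4, $P^*$ is stable and differs from $P$ only in $Q$. If $r=0$, then $P^*=P$. Otherwise, let $A^*$ agree with $A$ outside $Q$ and with $A'$ inside. We show that $A^*$ is a birthplace for $P^*$.

First suppose that $A$ has a seed. No seed of our mixture fits inside $Q$, so every component of a seed within $Q$ meets the rim. The same holds for its complement. By item 5, the spliced seed and its complement are both connected, so the spliced seed is a legal input.

By item 6 and Lemma 4, $A^*$ can be built in stage 0, from that seed if there is one. Also $P^*$ is isolable after enzyme 1, and so it is a piece. It remains to show that nothing attaches to $A^*$.

Suppose $\gamma\in\mathcal S_0$ attaches to $A^*$. If $\gamma$ meets a narrow gap of $A'$ but none of that gap's rim cells, it lies wholly in the gap. It then attaches to $A'$, which is impossible.

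So in each narrow gap that $\gamma$ meets, its tiles yield a triple in the gap's profile. By item 7, we can replace these tiles by a placement in the corresponding gap of $A$ with the same triple. Do this one gap at a time. Lemma 4 keeps the bond graph buildable after each replacement.

The remaining gaps and the rim are the same in $A$ and $A'$, by item 4. Distinct gaps are not adjacent, so the final graph is the bond graph of a placement disjoint from $A$. Being buildable, this placement belongs to $\mathcal S_0$. Its bonds to $A$ total at least $\tau$, which is again impossible. Thus $A^*$ is a birthplace for $P^*$.

**A Wrong Shape Is Accepted:** The placement $\alpha^*$ consists of the atoms $P^*$, the inactive atoms of $\alpha$ outside $\Omega$, and the inactive atoms of $\alpha'$ inside $\Omega$. Start a run with $\sigma_Y$ and one suitable seed for each other atom whose birthplace has a seed.

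In stage 0, grow these birthplaces independently. After enzyme 1, all atoms of $\alpha^*$ are available. By item 1 and Lemma 4, stage 1 can build $\alpha^*$. By item 2 and Lemma 4, $\alpha^*$ has a stable DNA subassembly that properly contains $\sigma_Y$. No later step or enzyme can break this subassembly. So $\sigma_Y$ does not end bare although $Y\ne X$, a contradiction. ∎
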